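\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\rG}{\mathbb{G}}
\newcommand{\rH}{\mathbb{H}}
\newcommand{\rF}{\mathbb{F}}
\newcommand{\rT}{\mathbb{T}}
\newcommand{\prim}{\mathcal{P}}
\newcommand{\comp}{\mathcal{C}}
\newcommand{\lpc}{\overset{\mathrm{lpc}}{\longrightarrow}}
\newcommand{\probc}{\overset{\prob}{\longrightarrow}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the local limit of Prim's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

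\begin{abstract}
Corsini, G\"undlach and van der Hofstad identified the local limit of the tree built by $tn+o(n)$ steps of Prim's algorithm on a locally convergent sequence of graphs, as a process in $t$. We give a short, self-contained proof of their theorem. It determines when each vertex is added, by means of one deterministic inequality between that time and two cluster sizes. The local limit of the minimum spanning tree is obtained along the way, and two of the three original assumptions are not needed. We also show that the process convergence in the theorem cannot in general be read as Skorohod $J_1$ convergence, and that it can when the algorithm is observed at $o(n)$ different steps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background and novelty}

Prim's algorithm~\cite{Prim} grows a tree from the root of a weighted graph by repeatedly adding the lightest edge that leaves the current tree. On a finite connected graph it ends with the minimum spanning tree (MST). On an infinite graph it produces the invasion percolation cluster, which is usually only a small part of the minimum spanning forest. Corsini, G\"undlach and van der Hofstad~\cite{CGH} described how the neighbourhood of the root in a large finite graph passes from the invasion percolation cluster to the forest as the algorithm runs.
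\smallskip

Their proof fixes a number of steps and identifies the tree built so far. We instead fix a \emph{vertex} and ask when it is added. This time lies between the sizes of two percolation clusters at almost the same level, up to a bounded error, and the theorem follows from a law of large numbers for these sizes.

\subsection{Main result}\label{sec:main}

Throughout, $G_n$ is a possibly random graph on $n$ vertices, and $(G_n)_{n\geq1}$ converges locally in probability to a connected, locally finite rooted graph $(G,o)$. We give the edges independent uniform weights in $[0,1]$, root $G_n$ at an independent uniform vertex $o_n$, and write $\rG_n=(G_n,o_n,w_n)$ and $\rG=(G,o,w)$. Full definitions are in Section~\ref{sec:background}.

The \emph{$p$-cluster} $\comp_v(p)$ is the set of vertices joined to $v$ in $\rG$ by edges of weight at most $p$. We write $\comp_v(p-)$ when only weights strictly below $p$ are allowed, and $\comp^n_v(p)$, $\comp^n_v(p-)$ for the same sets in $\rG_n$. With the convention $\inf\varnothing=1$, let
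\[
\theta(p)=\prob\big(|\comp_o(p)|=\infty\big),\qquad
\theta^{-1}(t)=\inf\{p\in[0,1]:\theta(p)>t\},\qquad p_c=\theta^{-1}(0).
\]
Our only hypothesis is Assumption~3 of~\cite{CGH}:

\begin{assumption}[Percolation giant is almost local]\label{ass:local}
Let $N_{n,\ell}(p)$ count the ordered pairs of vertices of $\rG_n$ whose $p$-clusters are distinct and both have size at least $\ell$. For every $p\in[0,1]$,
\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}\frac{\expec[N_{n,\ell}(p)]}{n^2}=0.
\]
\end{assumption}

Let $\prim_k(\rG)$ be the tree at step $k$ of Prim's algorithm, and let $\prim_\infty(\rG)$ be the union of these trees. It is contained in $\rF$, the tree of the root in the minimum spanning forest of $\rG$. The \emph{expanded invasion percolation cluster} $\rF_+(p)$ is the component of the root in the graph formed by $\prim_\infty(\rG)$ and the edges of $\rF$ of weight at most $p$.

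We call a sequence of functions $k_n\colon[0,1]\to\mathbb N$ \emph{linearly growing} if $k_n(0)\to\infty$ and $k_n(t)/n\to t$ for every $t\in[0,1]$. As in~\cite{CGH}, the processes $t\mapsto\prim_{k_n(t)}(\rG_n)$ are understood to be c\`adl\`ag. We write $B_r$ for the ball of radius $r$ around the root, and w.h.p.\ for ``with probability tending to one''.

\begin{theorem}[Local limit of Prim's algorithm]\label{thm:main}
Suppose that Assumption~\ref{ass:local} holds and that $(k_n)_{n\geq1}$ is linearly growing. Then
\begin{equation}\label{eq:lpc}
\Big(\prim_{k_n(t)}(\rG_n)\Big)_{t\in[0,1]}\lpc\Big(\rF_+\big(\theta^{-1}(t)\big)\Big)_{t\in[0,1]},
\end{equation}
in the sense of the local process convergence of~\cite{CGH}, recalled in Section~\ref{sec:lpc}. Moreover, under the coupling of Section~\ref{sec:local}, for every $r\geq1$ and $t\in[0,1]$, w.h.p.
\begin{equation}\label{eq:balls}
B_r\big(\prim_{k_n(t)}(\rG_n)\big)=B_r\big(\rF_+(\theta^{-1}(t))\big).
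\end{equation}
If each $k_n$ is non-decreasing, then for every $\eps>0$, w.h.p.\ \eqref{eq:balls} holds simultaneously for all $t$ at distance at least $\eps$ from the finitely many jump times of its right-hand side.
\end{theorem}

This contains \cite[Theorem~1.1]{CGH}. We deduce it from a statement about single vertices. Let $\rT_n=\prim_n(\rG_n)$, and let $\tau_n(x)$ be the step at which $x\in\rT_n$ is added. For $x\in\rF$, let $m(x)$ be the largest weight on the path in $\rF$ from $\prim_\infty(\rG)$ to $x$, with $m(x)=0$ if $x\in\prim_\infty(\rG)$. Thus $\rF_+(p)$ is the subtree of $\rF$ on the vertices with $m(x)\leq p$.

\begin{theorem}[Addition times]\label{thm:times}
Under Assumption~\ref{ass:local} and the same coupling, for every $r\geq1$ we have $B_r(\rT_n)=B_r(\rF)$ w.h.p., and
\[
\max_{x\in B_r(\rF)}\Big|\frac{\tau_n(x)}{n}-\theta\big(m(x)\big)\Big|\probc0.
\]
\end{theorem}

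The proof runs as follows. Suppose that the path from the root to $x$ leaves $\prim_\infty(\rG)$ at the vertex $a$. Since Prim's algorithm explores clusters one at a time,
\[
|\comp^n_a(p)|<\tau_n(x)<\tau_n(a)+|\comp^n_a(q)|\qquad\text{for }p<m(x)<q.
\]
The invasion refuses the next edge of the path forever, and this forces $\comp_a(p)$ to be infinite for $p$ close to $m(x)$. The two bounds are then approximately $n\theta(p)$ and $n\theta(q)$.
\medskip

\paragraph{\bf Organisation} Section~\ref{sec:background} contains the definitions and three lemmas. Both theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} concerns the $J_1$ topology and is not used in those proofs.

\subsection{Related literature}

We know of no earlier proof of the general theorem other than that of~\cite{CGH}. Several of our ingredients have appeared before.
\medskip

\paragraph{\bf Local convergence and the giant}
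Local convergence is due to Benjamini and Schramm~\cite{BS} and Aldous and Steele~\cite{AS}. Assumption~\ref{ass:local} is the percolation version of a criterion of van der Hofstad~\cite{vdH}, and Lemma~\ref{lem:giant} is a variant of his law of large numbers for the giant. Like him, we count the vertices in large clusters. The double counting in~\eqref{eq:transfer} comes from the proof of \cite[Proposition~2.7]{CGH}.
\medskip

\paragraph{\bf Prim's order and percolation}
It is well known that percolation clusters are intervals in Prim's order; see Broutin and Marckert~\cite{BM}. Addario-Berry~\cite{AB} uses this property for the local limit of the MST of the complete graph, and Kahane and Wang~\cite{KW} use it to follow the algorithm for linearly many steps on complete bipartite graphs. Comparison with two nearby percolation levels is also part of the argument in~\cite{CGH}.
\medskip

\paragraph{\bf Minimum spanning forests}
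The first assertion of Theorem~\ref{thm:times} is a case of a theorem of Aldous and Steele \cite[Theorem~5.4]{AS}, which we reprove in a few lines under Assumption~\ref{ass:local}. Lemma~\ref{lem:levels} compares the weight of an edge with a threshold computed without that edge, a device used by Lyons, Peres and Schramm \cite[Section~3]{LPS}.

\subsection{Discussion of the results}

We compare the above with~\cite{CGH} in three respects.
\medskip

\paragraph{\bf The proof}
The argument in~\cite{CGH} imports the local limit of the MST, the size of the giant and the local limit of the giant. It then studies the first visit to an infinite cluster, decomposes $\rF_+(p)$ at that time, matches the decomposition with a randomly stopped run on $\rG_n$, and treats $t=0$, $0<t<1$ and $t=1$ in turn. We use neither the three imported theorems nor the decomposition, and one argument covers all $t$. Addition times, which are presented in \cite[Theorem~1.2]{CGH} as a consequence, here come first.
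\medskip

\paragraph{\bf The assumptions}
Assumption~1 of~\cite{CGH} asks that $\rF$ almost surely meet an infinite $p$-cluster whenever $\theta(p)>0$. Assumption~2 asks that $\theta$ be continuous and strictly increasing on $(p_c,1]$. The removal of the first is conjectured there, and that of the second is left as an open problem. Theorem~\ref{thm:main} removes both. It also allows any $k_n(0)\to\infty$ with $k_n(0)=o(n)$, whereas~\cite{CGH} requires sufficiently slow growth.
\medskip

\paragraph{\bf The topology}
Local process convergence is defined in~\cite{CGH} by three explicit conditions, and \eqref{eq:lpc} asserts exactly these. They are presented there as a form of Skorohod $J_1$ convergence, but the third is weaker than $J_1$ tightness. We do not claim $J_1$ convergence in general, because it is false: it fails for random regular graphs observed at every step (Proposition~\ref{prop:counter}). It does hold for non-decreasing, right-continuous $k_n$ with $o(n)$ distinct values (Proposition~\ref{prop:coarse}).

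\section{Background work and preliminary results}\label{sec:background}

We prove one deterministic lemma on Prim's algorithm, one lemma on percolation in $\rG$, and one on cluster sizes in $\rG_n$. All graphs are locally finite, and all weights are distinct, as is almost surely the case. We write $|H|$ for the number of vertices of $H$, and $B_r(H,v)$ for the rooted subgraph induced by the vertices within distance $r$ of $v$.

\subsection{Minimum spanning forest and Prim's order}\label{sec:prim}

In this subsection the rooted weighted graph is arbitrary, and we drop it from the notation. An edge $e=\{u,v\}$ belongs to the \emph{minimum spanning forest} if $\comp_u(w(e)-)$ and $\comp_v(w(e)-)$ are disjoint and not both infinite. This excludes the heaviest edge of every cycle, so the result is indeed a forest.

The tree $\prim_1$ consists of the root. We obtain $\prim_{k+1}$ by adding the lightest edge with exactly one endpoint in $\prim_k$, and set $\prim_{k+1}=\prim_k$ if there is none. Let $\tau(x)=\min\{k:x\in\prim_k\}$. If $e=\{u,v\}$ is added to $\prim_k$ and $u\in\prim_k$, then $\comp_u(w(e)-)$ lies in $\prim_k$, so it is finite and misses $v$. Hence $\prim_\infty$ is contained in the forest. In a finite graph, $\prim_\infty$ spans the component of the root, and so it equals the tree of the root in the forest.

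\begin{lemma}[Prim's order and clusters]\label{lem:prim}
\leavevmode
\begin{itemize}
\item[(a)] In a finite graph, let $a\neq x$ lie on the path in $\prim_\infty$ from the root to $x$, and let $m$ be the largest weight on this path between $a$ and $x$. Then
\[
|\comp_a(m-)|<\tau(x)<\tau(a)+|\comp_a(m)|.
\]
\item[(b)] In any graph, if an edge $f=\{a,b\}$ has $a\in\prim_\infty$ and $b\notin\prim_\infty$, then $\comp_a(w(f)-)$ is infinite.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a level $p$ or $p-$, and call the edges allowed at that level \emph{light}. While some cluster is partly explored, a light edge leaves the current tree, so the next edge added is light and does not enter a new cluster. Thus the algorithm exhausts each cluster, using light edges only, before it enters another. In particular, $\tau$ takes consecutive values on each cluster.

In (a), the cluster $\comp_a(m)$ contains both $a$ and $x$, which gives the upper bound. The cluster $\comp_a(m-)$ is spanned by edges of $\prim_\infty$ of weight below $m$, so it does not contain $x$. As $\tau(x)>\tau(a)$, all of it is added before $x$, which gives the lower bound.

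In (b), once $a$ has been added, $f$ is always available and never chosen. The algorithm therefore goes on forever using edges lighter than $f$, and so it never leaves $\comp_a(w(f)-)$.
\end{proof}

\subsection{Components in the limit}

The next lemma holds for every limit $\rG$. It takes the place of the two assumptions that we omit.

\begin{lemma}[Lowering the level]\label{lem:levels}
\leavevmode
\begin{itemize}
\item[(a)] The function $\theta$ is strictly increasing on $(p_c,1]$.
\item[(b)] Almost surely, for every edge $e$ and vertex $v$ such that $\comp_v(w(e)-)$ is infinite, $\comp_v(p)$ is infinite for some $p\in(p_c,w(e))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p<q\leq1$, and suppose that $\rG$ has an infinite $p$-cluster with positive probability. Then for some $r\geq1$, with positive probability, an infinite path with weights at most $p$ starts in $B_r(\rG)$ and uses no edge of this ball. Given $(G,o)$, this event is independent of the weights in the ball, which all lie in $(p,q]$ with positive probability. When both events occur, $\comp_o(p)=\{o\}$ and $\comp_o(q)$ is infinite. Hence $\theta(p)<\theta(q)$. This proves (a), and also shows that for $p<p_c$ there is almost surely no infinite $p$-cluster.

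For (b), condition on $(G,o)$ and fix one of the countably many pairs $(e,v)$. Let $\lambda$ be the infimum of those $p$ for which $v$ has an infinite $p$-cluster after $e$ is deleted. Almost surely $\lambda\geq p_c$ by the above, and $\lambda\neq w(e)$ because $\lambda$ is independent of $w(e)$. If $\comp_v(w(e)-)$ is infinite, then $\lambda\leq w(e)$, so $\lambda<w(e)$ and any $p\in(\lambda,w(e))$ will do.
\end{proof}

\subsection{Local limits and cluster sizes}\label{sec:local}

Local convergence in probability means that, for every $r$ and every bounded function $h$ on isomorphism classes of finite rooted graphs,
\begin{equation}\label{eq:lcp}
\frac1n\sum_{v\in V(G_n)}h\big(B_r(G_n,v)\big)\probc\expec\big[h\big(B_r(G,o)\big)\big].
\end{equation}
In particular, $(G_n,o_n)$ converges in law to $(G,o)$. By Skorohod's representation theorem, we can couple these \emph{unweighted} graphs so that their balls of radius $R_n$ are isomorphic, where $R_n\to\infty$ almost surely. Identify the two balls. Then sample the weights of $G$, copy them to the common ball, and give the other edges of $G_n$ fresh independent weights. Each $\rG_n$ has the correct law, and
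\begin{equation}\label{eq:coupling}
B_{R_n}(\rG_n)=B_{R_n}(\rG),\qquad\text{weights included.}
\end{equation}
We use this coupling from now on.

A small set of vertices is unlikely to come near the root. Precisely, if $W\subseteq V(G_n)$ is determined by $(G_n,w_n)$, then for all $r$ and $M$,
\begin{equation}\label{eq:transfer}
\prob\big(W\text{ meets }B_r(\rG_n)\big)\leq\prob\big(|B_{2r}(\rG_n)|>M\big)+\frac{M\,\expec|W|}{n}.
\end{equation}
Indeed, if $v\in W$ lies in $B_r(\rG_n)$ and $|B_{2r}(\rG_n)|\leq M$, then $B_r(G_n,v)$ contains $o_n$ and has at most $M$ vertices. This leaves at most $M|W|$ choices for the uniform vertex $o_n$.

\begin{lemma}[Infinite clusters merge into the giant]\label{lem:giant}
Under Assumption~\ref{ass:local}, for all $p$ and $r$,
\[
\Delta_n(p,r):=\max_{u,v}\bigg|\frac{|\comp^n_u(p)\cap\comp^n_v(p)|}{n}-\theta(p)\bigg|\probc0,
\]
where $u$ and $v$, possibly equal, range over the vertices of $B_r(\rG)$ whose $p$-clusters in $\rG$ are infinite. (An empty maximum is $0$, and we set $\Delta_n(p,r)=1$ if $R_n<r$.)
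\end{lemma}

\begin{proof}
Fix $\eps>0$, and take $\ell$ so large that $\theta_\ell:=\prob(|\comp_o(p)|\geq\ell)<\theta(p)+\eps$. Let $Z$ be the set of vertices $v$ with $|\comp^n_v(p)|\geq\ell$. Whether $v\in Z$ depends only on the weighted ball of radius $\ell$ around $v$. Given $G_n$, the mean of $|Z|/n$ therefore tends to $\theta_\ell$ in probability, by~\eqref{eq:lcp}. Its conditional variance is at most the proportion of pairs of vertices within distance $2\ell$. This proportion has expectation $\expec[|B_{2\ell}(\rG_n)|/n]$, which tends to $0$ by bounded convergence. Hence $|Z|/n\probc\theta_\ell$.

Let $W=\{v\in Z:|Z\setminus\comp^n_v(p)|>\eps n\}$, so that $|W|\leq N_{n,\ell}(p)/(\eps n)$. If $R_n\geq r+\ell$ and $W$ misses $B_r(\rG_n)$, then all $u,v$ in the maximum lie in $Z\setminus W$, and so
\[
|Z|-2\eps n\leq|\comp^n_u(p)\cap\comp^n_v(p)|\leq|Z|.
\]
By~\eqref{eq:transfer}, it follows that
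\[
\limsup_{n\to\infty}\prob\big(\Delta_n(p,r)>3\eps\big)\leq\prob\big(|B_{2r}(\rG)|>M\big)+\frac M\eps\limsup_{n\to\infty}\frac{\expec[N_{n,\ell}(p)]}{n^2}.
\]
Let $\ell\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Process convergence}\label{sec:lpc}

For rooted weighted graphs, write $\rH\equiv_r\rH'$ if some rooted isomorphism between their balls of radius $r$ changes no weight by more than $1/r$. Let $d(\rH,\rH')=1/(1+\sup\{r:\rH\equiv_r\rH'\})$. For c\`adl\`ag processes on $[0,1]$, the convergence $X_n\lpc X$ is defined in \cite[Section~2.6]{CGH} by the following conditions.
\begin{itemize}
\item[(L1)] For all $r$, all times $t_1,\dots,t_j$ and all $\rH_1,\dots,\rH_j$,
\[
\prob\big(X_n(t_i)\equiv_r\rH_i\text{ for all }i\big)\longrightarrow\prob\big(X(t_i)\equiv_r\rH_i\text{ for all }i\big).
\]
\item[(L2)] As $\delta\downarrow0$, $d(X(1-\delta),X(1))\to0$ in probability.
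\item[(L3)] For every $\eps>0$ there are $\delta_n\in(0,1)$ such that
\[
\prob\Big(\exists\,t<t'<t''<t+\delta_n:\ d\big(X_n(t),X_n(t')\big)\wedge d\big(X_n(t'),X_n(t'')\big)\geq\eps\Big)\longrightarrow0.
\]
\end{itemize}

\section{Convergence of Prim's algorithm}\label{sec:proof}

To prove a convergence in probability, it suffices to find in every subsequence a further subsequence along which it holds almost surely. By Lemma~\ref{lem:giant} and a diagonal argument, we may therefore assume that, almost surely,
\begin{equation}\label{eq:giant}
\frac{|\comp^n_u(p)\cap\comp^n_v(p)|}{n}\longrightarrow\theta(p)\quad\text{whenever $p$ is rational and }|\comp_u(p)|=|\comp_v(p)|=\infty.
\end{equation}
The monotone function $\theta$ has countably many discontinuities, so almost surely every weight of $\rG$ is a continuity point of $\theta$ in $(0,1)$. We fix an outcome with these two properties, for which also $R_n\to\infty$ and Lemma~\ref{lem:levels}(b) holds.

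\subsection{Addition times}

We first identify the edges of $\rT_n$ near the root, and then the times at which they are added.

\begin{proof}[Proof of Theorem~\ref{thm:times}]
Let $e=\{u,v\}$ be an edge of $G$. Suppose that one of $\comp_u(w(e)-)$ and $\comp_v(w(e)-)$ is finite, say the first. By~\eqref{eq:coupling} it equals $\comp^n_u(w(e)-)$ for large $n$, and in both graphs $e$ belongs to the forest exactly when this set misses $v$. Suppose instead that both are infinite, so that $e$ is not in the forest of $\rG$. By Lemma~\ref{lem:levels}(b), $\comp_u(p)$ and $\comp_v(p)$ are infinite for some rational $p\in(p_c,w(e))$. As $\theta(p)>0$, \eqref{eq:giant} shows that $\comp^n_u(p)$ and $\comp^n_v(p)$ meet for large $n$, so $e$ is not in the forest of $\rG_n$ either. Since $B_r(\rG)$ is finite, $B_r(\rT_n)=B_r(\rF)$ for large $n$.
\smallskip

It remains to prove that $\tau_n(x)/n\to\theta(m(x))$ for each $x\in\rF$. Write $\tau$ for addition times in $\rG$. The first $k$ steps of the algorithm agree on $\rG_n$ and $\rG$ once $R_n\geq k$, so
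\begin{equation}\label{eq:early}
\tau_n(x)=\tau(x)\quad\text{for large $n$, if }x\in\prim_\infty(\rG).
\end{equation}
As $\theta(0)=0$, this settles the case $x\in\prim_\infty(\rG)$.

Otherwise, let $a$ be the last vertex of $\prim_\infty(\rG)$ on the path from $o$ to $x$ in $\rF$, and let $m=m(x)$. The edge following $a$ on this path has weight at most $m$. By Lemmas~\ref{lem:prim}(b) and~\ref{lem:levels}(b), we have $m>p_c$, and $\comp_a(p)$ is infinite for all $p<m$ close enough to $m$. Take such a rational $p$ and a rational $q\in(m,1)$. For large $n$ the path lies in $\rT_n$, so Lemma~\ref{lem:prim}(a) and~\eqref{eq:early} give
\[
|\comp^n_a(p)|<\tau_n(x)<\tau(a)+|\comp^n_a(q)|.
\]
By~\eqref{eq:giant} with $u=v=a$, all limit points of $\tau_n(x)/n$ lie in $[\theta(p),\theta(q)]$. Let $p\uparrow m$ and $q\downarrow m$. Since $m$ is an edge weight, $\theta$ is continuous at $m$, and $\tau_n(x)/n\to\theta(m)$.
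\end{proof}

\subsection{Marginal and process convergence}

Both processes are now read off from the addition times.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\sigma(x)=\theta(m(x))$. By definition, $m(x)\leq\theta^{-1}(t)$ if and only if $\theta(p)\leq t$ for all $p<m(x)$. As $m(x)$ is either $0$ or a continuity point of $\theta$, this is equivalent to $\sigma(x)\leq t$. For large $n$, the two sides of~\eqref{eq:balls} are therefore the subtrees of the finite tree $B_r(\rF)$ on the vertex sets
\begin{equation}\label{eq:sets}
\{x:\tau_n(x)\leq k_n(t)\}\qquad\text{and}\qquad\{x:\sigma(x)\leq t\}.
\end{equation}

Fix $t$. A vertex of $\prim_\infty(\rG)$ lies in both sets for large $n$, by~\eqref{eq:early} and because $k_n(t)\to\infty$. For any other vertex, $m(x)$ is an edge weight in $(p_c,1]$, and $\theta$ takes the value $t$ at most once in this interval by Lemma~\ref{lem:levels}(a). Hence, almost surely,
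\begin{equation}\label{eq:noatom}
\sigma(x)\neq t\quad\text{for all }x\in\rF\setminus\prim_\infty(\rG).
\end{equation}
Since $(\tau_n(x)-k_n(t))/n\to\sigma(x)-t\neq0$, the sets in~\eqref{eq:sets} agree for large $n$. This proves~\eqref{eq:balls}.

The jump times of the right-hand side of~\eqref{eq:balls} are the values $\sigma(x)$ for $x\in B_r(\rF)\setminus\prim_\infty(\rG)$. For such $x$ and large $n$, we have $k_n(\sigma(x)-\eps)<\tau_n(x)<k_n(\sigma(x)+\eps)$, where a bound is omitted if its time falls outside $[0,1]$. The other vertices of the ball eventually satisfy $\tau_n(x)\leq k_n(0)$. For non-decreasing $k_n$, this gives the simultaneous statement.

Finally, we check~\eqref{eq:lpc}. By~\eqref{eq:sets}, each ball of the limit is a right-continuous step function of $t$, so the limit is c\`adl\`ag. Condition (L1) follows from~\eqref{eq:balls} and a union bound, and (L2) follows from~\eqref{eq:noatom} with $t=1$. For fixed $n$, the process $\prim_{k_n(t)}(\rG_n)$ is c\`adl\`ag and takes at most $n$ values, so it has finitely many jumps. The probability in (L3) thus tends to $0$ with the length of the window, and we choose $\delta_n$ to make it at most $1/n$.
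\end{proof}

\section{Examples and counter-examples}\label{sec:examples}

The last step above used the freedom to let $\delta_n$ depend on $n$. Tightness in the Skorohod $J_1$ topology requires more: with a fixed window $\delta$, the probability in (L3) must vanish as $n\to\infty$ and then $\delta\downarrow0$ (see \cite[Section~13]{Bil}). We now examine when this stronger convergence holds. Note that, by~\eqref{eq:noatom}, almost surely $0<\sigma(x)<1$ for all $x\in\rF\setminus\prim_\infty(\rG)$.

\subsection{Observing every step}

Let $G_n$ be a uniform $4$-regular graph, whose local limit is the $4$-regular tree. This sequence satisfies all three assumptions of~\cite{CGH}; see Section~4 there. In particular, Assumption~\ref{ass:local} holds because the largest $p$-cluster has size $(\theta(p)+o(1))n$ in probability~\cite{Janson}, which is an equivalent property~\cite{vdH}.

\begin{proposition}[Failure of $J_1$ convergence]\label{prop:counter}
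For these graphs, let $k_n(t)=\max\{r_n,\lfloor nt\rfloor\}$, where $r_n\to\infty$ and $r_n=o(n)$. Then the convergence~\eqref{eq:lpc} does not hold in the $J_1$ topology.
\end{proposition}

\begin{proof}
Fix a path $o,x,y$ in the tree. With positive probability, $\comp_o(1/2)$ is infinite,
\[
w(\{x,y\})<\tfrac12<w(\{o,x\})<\tfrac34,
\]
and the five other edges at $x$ or $y$ have weights above $3/4$. On this event $\prim_\infty(\rG)$ stays in $\comp_o(1/2)$, so it misses $x$ and $y$. Both edges of the path lie in $\rF$, and $m(x)=m(y)=w(\{o,x\})$. Thus $t\mapsto|B_2(\rF_+(\theta^{-1}(t)))|$ has a jump of size at least $2$. However, all jumps of $t\mapsto|B_2(\prim_{k_n(t)}(\rG_n))|$ have size $1$. Since $|B_2(\cdot)|$ is continuous for $d$, and the largest jump of a real path is continuous for $J_1$, convergence in law is impossible.
\end{proof}

In this example $x$ and $y$ are added at distinct times $t$ whose difference tends to $0$, so (L3) with a fixed window fails as well. The argument for a fixed window in \cite[Section~3.3]{CGH} takes the ball to have only two states in an interval where the limit jumps once. It overlooks the intermediate state in which $x$ is present and $y$ is not.

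\subsection{Observing fewer steps}

Such intermediate states last for a bounded number of steps, and a coarser $k_n$ is unlikely to see them. The next result applies, for instance, to $k_n(t)=b_n(1+\lfloor nt/b_n\rfloor)$ for any integers $b_n\to\infty$ with $b_n=o(n)$.

\begin{proposition}[$J_1$ convergence for coarse steps]\label{prop:coarse}
In the setting of Theorem~\ref{thm:main}, suppose that $k_n$ is non-decreasing and right-continuous, and that its set of values $S_n$ has size $o(n)$. Then \eqref{eq:lpc} holds in the $J_1$ topology.
\end{proposition}

\begin{proof}
Choose integers $L_n\to\infty$ with $L_n^2|S_n|=o(n)$. Call a cluster of $\rG_n$, at any level, \emph{bad} if its size is at least $n/L_n$ and lies within $L_n$ of $S_n$. Any two clusters are nested or disjoint, so at most $L_n$ bad clusters have a given size. There are thus at most $L_n(2L_n+1)|S_n|=o(n)$ bad clusters. For each of them take the lightest edge leaving it, if any, and let $W_n$ be the set of endpoints of these edges. By~\eqref{eq:transfer}, $W_n$ misses any fixed ball w.h.p. We may therefore work as in Section~\ref{sec:proof}, along a subsequence on which, in addition, each vertex of $G$ is eventually outside $W_n$.

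Let $x\in\rF\setminus\prim_\infty(\rG)$, with $a$ and $m$ as in the proof of Theorem~\ref{thm:times}. Let $e=\{u,v\}$ be the edge of weight $m$, with $u$ closer to the root in $\rF$. The cluster $\comp_u(m-)=\comp_a(m-)$ is infinite and $e\in\rF$, so $\comp_v(m-)$ is finite. For large $n$, the cluster $C_n=\comp^n_u(m-)=\comp^n_a(m-)$ has linear size, by Lemma~\ref{lem:levels}(b) and~\eqref{eq:giant}, and $e$ is the lightest edge leaving it. As $u\notin W_n$, its size is more than $L_n$ away from $S_n$. Moreover $\comp^n_a(m)=C_n\cup\comp_v(m-)$, so Lemma~\ref{lem:prim}(a) gives, for large $n$,
\[
0<\tau_n(x)-|C_n|<\tau(a)+|\comp_v(m-)|\leq L_n.
\]
Hence $x\in\prim_{k_n(t)}(\rG_n)$ if and only if $k_n(t)>|C_n|$. This condition depends on $x$ only through $e$, which is determined by $\sigma(x)$ because of Lemma~\ref{lem:levels}(a).

For large $n$, the vertices of $B_r(\rF)$ with a common value of $\sigma$ therefore appear at a common time. This time is $0$ if $\sigma=0$, and otherwise tends to $\sigma\in(0,1)$. The piecewise linear time change of $[0,1]$ matching these finitely many times tends uniformly to the identity, and it makes the balls of radius $r$ equal at all times. The $J_1$ distance between the two processes thus has upper limit at most $1/(r+1)$, for every $r$.
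\end{proof}

\appendix
\section{List of symbols and notation}

\begin{center}
\begin{tabular}{ll}
$\comp_v(p)$, $\comp^n_v(p)$ & Cluster of $v$ in $\rG$, $\rG_n$ using weights at most $p$\\
$\comp_v(p-)$, $\comp^n_v(p-)$ & The same with weights strictly below $p$\\
$\prim_k$, $\prim_\infty$ & Prim's tree at step $k$, and the union over all $k$\\
$\rF$, $\rT_n$ & Tree of the root in the minimum spanning forest of $\rG$, $\rG_n$\\
$\tau(x)$, $\tau_n(x)$ & Step at which $x$ is added in $\rG$, $\rG_n$\\
$m(x)$ & Largest weight between $\prim_\infty(\rG)$ and $x$ in $\rF$\\
$\sigma(x)$ & Limiting addition time $\theta(m(x))$\\
$\rF_+(p)$ & Subtree of $\rF$ on the vertices with $m(x)\leq p$
\end{tabular}
\end{center}

\end{document}
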